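# Crouzeix's inequality from the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the closed numerical range of a Hilbert-space operator is a 2-spectral set, and hence a $(1+\sqrt2)$-spectral set. The main estimate is the triangle inequality applied to the product rule for $f(\zeta)^n-f(T)^n$. We also treat the abstract lemma of Ransford and Schwenninger, its sharpness, and the question they posed.

## 1. Known results and what is new

Let $T$ be a bounded operator on a complex Hilbert space $H\ne\{0\}$, with inner product linear in the first variable. Its numerical range is $W(T)=\{\langle Tx,x\rangle:\|x\|=1\}$.

**Theorem 1.** *If $f$ is holomorphic on an open set containing $\overline{W(T)}$, then*
$$\|f(T)\|\le 2\sup_{W(T)}|f|.$$
*In particular, $\overline{W(T)}$ is a $(1+\sqrt2)$-spectral set for $T$.*

Delyon and Delyon [5] proved such an inequality with a constant depending on $W(T)$. Crouzeix conjectured the constant 2 in [2] and obtained 11.08 in [3]. Crouzeix and Palencia [4] obtained $1+\sqrt2$. Ransford and Schwenninger [11] shortened that proof by means of an abstract lemma, and showed that $1+\sqrt2$ is sharp in the lemma.

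The constant 2 was proved in 2026 by Jin [6], by Lorist and Schwenninger [7], and by Luo [8]. OpenAI [9] then proved it for matrix-valued functions, using Faber series; see also [10]. The simplest earlier proofs known to me are [4] combined with [11] for $1+\sqrt2$, and [7] for 2.

**What is new is the proof.** For $|f|\le1$ and $F=f(T)$, we define a seminorm $N$ on $H$ with three properties:

- $N(Fx)\le 2N(x)$ for every $x$;
- $N(x)\ge\|Fx\|-\|x\|$ for every $x$;
- $N(Fx)=\kappa N(x)$ whenever $F^*Fx=\kappa^2x$ and $\kappa\ge0$.

Each takes a line or two to verify, and together they exclude singular values $\kappa>2$. This replaces both the Cauchy-transform estimate of [4] and the lemma of [11]. It also replaces the perturbation lemma of [7]. Section 3 gives a detailed comparison.

The whole proof is in Section 2. It uses only the Riesz–Dunford functional calculus and the classical fact that $\overline{W(T)}$ is a compact convex set containing the spectrum of $T$. The positive boundary kernel is due to [5]. The idea of combining all the powers of $f$, a singular vector, and operators commuting with $F$ comes from [7]. As in [7] and [11], all functions are scalar-valued.

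## 2. The proof

For a compact set $\Gamma\subset\mathbb C$, let $C(\Gamma,H)$ be the space of continuous functions $\Gamma\to H$. We regard vectors of $H$ as constant functions.

**Lemma 2.** *Let $F$ be a bounded operator on $H$, let $f:\Gamma\to\mathbb C$ be continuous, and put*
$$D_n(\zeta)=f(\zeta)^nI-F^n\qquad(n\ge1).$$
*Suppose that $\|\cdot\|_\Gamma$ is a seminorm on $C(\Gamma,H)$ such that:*

**(a)** *$\|x\|_\Gamma=\|x\|$ for $x\in H$, and $\|fv\|_\Gamma\le\|v\|_\Gamma$ for $v\in C(\Gamma,H)$;*

**(b)** *$\|D_nx\|_\Gamma^2=\operatorname{Re}\langle C_nx,x\rangle$ for $x\in H$, where the operators $C_n$ commute with $F$ and $c:=\sup_n\|C_n\|<\infty$.*

*Then $\|F\|\le2$.*

*Proof.* Put $\kappa=\|F\|$ and $N(x)=\sup_n\|D_nx\|_\Gamma$, which is finite by (b). We have the product rule
$$D_{n+1}=D_nF+f^nD_1 .$$
By (a) and the triangle inequality, $\|D_nFx\|_\Gamma\le\|D_{n+1}x\|_\Gamma+\|D_1x\|_\Gamma$ and $\|D_1x\|_\Gamma\ge\|Fx\|-\|x\|$. Hence
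$$N(Fx)\le2N(x),\qquad N(x)\ge\|Fx\|-\|x\|. \tag{1}$$
By (b),
$$\|D_nFx\|_\Gamma^2=\operatorname{Re}\langle C_nFx,Fx\rangle=\operatorname{Re}\langle C_nx,F^*Fx\rangle. \tag{2}$$

If $\dim H<\infty$, take a unit vector $x$ with $F^*Fx=\kappa^2x$. Then (2) gives $N(Fx)=\kappa N(x)$. So (1) reads $\kappa N(x)\le2N(x)$ and $N(x)\ge\kappa-1$, whence $\kappa\le2$.

In general, take unit vectors $x_j$ with $\|Fx_j\|\to\kappa$, and put $\varepsilon_j=\|F^*Fx_j-\kappa^2x_j\|$. Expanding the square gives $\varepsilon_j^2\le\kappa^2(\kappa^2-\|Fx_j\|^2)\to0$. By (2) and (1),
$$\kappa^2N(x_j)^2\le N(Fx_j)^2+c\varepsilon_j\le4N(x_j)^2+c\varepsilon_j .$$
Since $\liminf N(x_j)\ge\kappa-1$, again $\kappa\le2$. ∎

*Proof of Theorem 1.* By scaling, it suffices to show that $F=f(T)$ has norm at most 2 when $|f|<1$ on $\overline{W(T)}$.

Choose a closed convex polygon that contains $\overline{W(T)}$ in its interior and lies in the open set where $f$ is holomorphic and $|f|<1$. For example, take the convex hull of those closed squares of a sufficiently fine grid that meet $\overline{W(T)}$. Let $\Gamma$ be its boundary, $ds$ arc length, and $\nu$ the outward unit normal. Away from the vertices, put
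$$R(\zeta)=\frac{\nu(\zeta)}{2\pi}(\zeta I-T)^{-1}.$$
Since $d\zeta=i\nu\,ds$, Cauchy's formula reads
$$\int_\Gamma f^nR\,ds=F^n\qquad(n\ge0). \tag{3}$$

If $\|u\|=1$ and $w=(\zeta I-T)u$, then
$$2\pi\operatorname{Re}\langle R(\zeta)w,w\rangle=\operatorname{Re}\Big(\overline{\nu(\zeta)}\,\big(\zeta-\langle Tu,u\rangle\big)\Big)\ge0,$$
because $\langle Tu,u\rangle$ lies in the convex polygon. As $\zeta I-T$ is onto, $R(\zeta)+R(\zeta)^*\ge0$. Therefore
$$\|v\|_\Gamma^2=\operatorname{Re}\int_\Gamma\langle Rv,v\rangle\,ds$$
defines a seminorm on $C(\Gamma,H)$. It satisfies (a), by (3) with $n=0$ and because $|f|\le1$.

By (3), $\int_\Gamma RD_n\,ds=F^n-F^n=0$. So the constant vector $F^nx$ contributes nothing to the following integral:
$$\|D_nx\|_\Gamma^2=\operatorname{Re}\int_\Gamma\langle RD_nx,\;f^nx-F^nx\rangle\,ds=\operatorname{Re}\langle C_nx,x\rangle,\qquad C_n:=\int_\Gamma\bar f^{\,n}RD_n\,ds .$$
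Each $C_n$ commutes with $F$, because its integrand does. With $L=\int_\Gamma\|R\|\,ds$, formula (3) gives $\|F^n\|\le L$, so $\|C_n\|\le L(1+L)$. Thus (b) holds, and Lemma 2 gives $\|F\|\le2$. ∎

## 3. Comparison with earlier proofs

The proofs in [4, 11] and [7] start, as ours does, from Cauchy's formula and the positivity of $R+R^*$. They differ from ours in what comes next.

**Crouzeix–Palencia and Ransford–Schwenninger.** This route needs a second analytic result: on a smooth convex domain, the Cauchy transform of $\bar f$ extends continuously to the boundary and is bounded by $\sup|f|$ [4, Lemma 2.1]. That result depends on the boundary behaviour of a Cauchy integral. The abstract lemma of [11] then yields $1+\sqrt2$. Section 2 needs neither step. All its integrands are bounded and piecewise continuous, and it gives the better constant.

**Lorist–Schwenninger.** This proof uses the square root of the kernel to construct an isometry $V$ and a contraction $Q$ such that the operators $E_n=2V^*Q^{*n}V-F^{*n}$ commute with $F$. For a top singular vector $x$, it introduces $m_n=\operatorname{Re}\langle E_nF^nx,x\rangle$ and the error vector $u=Q^*VFx-\kappa Vx$. It then has four steps:

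1. Expand $\kappa m_n-m_{n+1}$ and complete a square with coefficients depending on $\kappa$.
2. Sum the resulting inequalities with weights $\kappa^{1-n}$ to bound $m_1$ from below.
3. Expand $\|u\|^2$ to bound $m_1$ from above.
4. Eliminate $m_1$ to reach $\|u\|^2\big(1-(\kappa-1)^{-2}\big)\le\kappa^2(2-\kappa)$.

The observation that removes these steps is (b). When $|f|=1$ on the contour, our $C_n$ equals $I-E_nF^n$, so $1-m_n$ is the *squared distance* between $f^nx$ and $F^nx$. The distances themselves, $d_n=\|D_nx\|_\Gamma$, satisfy
$$\kappa d_n\le d_{n+1}+d_1$$
by the triangle inequality, and taking a supremum finishes the proof. This also explains the constant: there are two terms on the right. The proof needs no operator square root, dilation, ultrapower, or reduction to matrices.

I know [6] and [9] through the accounts in [1, 7, 10], and [8] only by citation. The claim of novelty is subject to that limitation.

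## 4. The abstract statements of Ransford and Schwenninger

Nothing in this section is needed for Theorem 1. It is included so that the remaining results of [11] are also proved here at full strength.

Let $\Omega$ be a bounded open set containing the spectrum of $T$. Let $A(\Omega)$ be the algebra of functions continuous on $\overline\Omega$ and holomorphic in $\Omega$, with the supremum norm $\|\cdot\|_\Omega$. Let $K$ be the norm of the homomorphism $f\mapsto f(T)$ on $A(\Omega)$. It is finite by Cauchy's formula.

**Proposition 3** ([11, Lemma 1.1 and §3]). *Suppose that for each $f\in A(\Omega)$ there is $g\in A(\Omega)$ with $\|g\|_\Omega\le\|f\|_\Omega$ and $\|f(T)+g(T)^*\|\le2\|f\|_\Omega$. Then $K\le1+\sqrt2$, and this constant is sharp.*

The proof in [11] is already very short, and I claim no new idea for this proposition. The argument below drops one factor from their identity and puts their example in a form where the norms can be read off.

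*Proof.* Let $\|f\|_\Omega\le1$ and $F=f(T)$. Since $(FF^*F)^*(FF^*F)=(F^*F)^3$,
$$\|F\|^3=\|FF^*F\|=\big\|F\,(F+g(T)^*)^*F-(fgf)(T)\big\|\le2K^2+K .$$
Hence $K^3\le2K^2+K$, so $K\le1+\sqrt2$.

For sharpness, let $k=1+\sqrt2$, so that $k-1/k=2$. Let $\Omega$ be the union of the open discs of radius $1/2$ about $1$ and $-1$, and let
$$T=\begin{pmatrix}0&k\\1/k&0\end{pmatrix}.$$
As $T^2=I$, we have $f(T)=aI+bT$, where $a\pm b=f(\pm1)$. In particular $|b|\le\|f\|_\Omega$. Let $g$ equal $-\overline{f(\pm1)}$ on the disc about $\pm1$. Then $\|g\|_\Omega\le\|f\|_\Omega$, and $f(T)+g(T)^*=b(T-T^*)$ has norm $2|b|$. So the hypothesis holds. The function equal to $\pm1$ on the disc about $\pm1$ is mapped to $T$, which has norm $k$. ∎

Question 4.1 of [11] asks whether the constant improves to 2 when $g$ depends on $f$ antilinearly and unitally. Badea, O'Loughlin and Virtanen [1] proved that it does, using the Herglotz representation, Naimark's dilation theorem and the lemma of [7]. We keep their Cayley transform and replace those three tools by Lemma 2.

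**Proposition 4** ([1]). *Suppose that $\alpha:A(\Omega)\to A(\Omega)$ is antilinear, that $\alpha(1)=1$, and that $\|h(T)+\alpha(h)(T)^*\|\le2\|h\|_\Omega$ for all $h\in A(\Omega)$. Then $K\le2$.*

*Proof.* The map $\Phi(h)=\frac12\big(h(T)+\alpha(h)(T)^*\big)$ is linear, unital and contractive. For a unit vector $x$, the functional $h\mapsto\langle\Phi(h)x,x\rangle$ is therefore integration against a probability measure on $\overline\Omega$, by the Hahn–Banach and Riesz theorems. So $\operatorname{Re}h\ge0$ implies $\operatorname{Re}\Phi(h)\ge0$.

Let $\|f\|_\Omega<1$, and put $F=f(T)$ and $G_n=\alpha(f^n)(T)$. Let $\Gamma$ be the unit circle, with normalized arc length $m$. For $z\in\Gamma$, put
$$P(z)=\operatorname{Re}\Phi\Big(\frac{1+\bar zf}{1-\bar zf}\Big)=I+\sum_{n\ge1}\big(\bar z^{\,n}\Phi(f^n)+z^n\Phi(f^n)^*\big)\ge0 .$$
The series converges uniformly. We apply Lemma 2 to $F$, the function $z$ on $\Gamma$, and the seminorm $\|v\|_\Gamma^2=\int\langle Pv,v\rangle\,dm$.

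Condition (a) holds because $\int P\,dm=I$ and $|z|=1$. Since $\int z^nP\,dm=\Phi(f^n)=\frac12(F^n+G_n^*)$,
$$\|z^nx-F^nx\|_\Gamma^2=\|x\|^2+\|F^nx\|^2-\operatorname{Re}\langle(F^n+G_n^*)x,F^nx\rangle=\operatorname{Re}\langle(I-G_nF^n)x,x\rangle .$$
The operators $I-G_nF^n$ commute with $F$. They are uniformly bounded, since $\|F^n\|\le K$ and $\|G_n\|\le K+2$. Thus (b) holds, and $\|F\|\le2$. ∎
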